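\documentclass{amsart}
\usepackage{amssymb,esint,enumerate,hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\hh}{\mathbf h}
\newcommand{\ba}{\mathbf a}
\newcommand{\bg}{\mathbf g}
\newcommand{\ee}{\mathbf e}
\newcommand{\e}{\varepsilon}
\newcommand{\kp}{\kappa}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rdiv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

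\title[Analyticity of the Free Boundary]{Analyticity of the Free Boundary in a Semilinear System for the Full Range of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the elliptic system
\[
\Delta\uu=\kp(\kp-1)|\uu|^{q-1}\uu\quad\text{in }\{|\uu|>0\},\qquad \uu=(u^1,\dots,u^m),\quad \kp=\tfrac2{1-q},
\]
in the whole range $-3<q<1$ in which half-space solutions have locally finite energy. For H\"older continuous stationary solutions, not necessarily minimizing, we prove that the regular part of the free boundary is analytic, and that $|\uu|^{1/\kp}$ and $\uu/|\uu|$ are analytic up to it. We also describe all solutions near a regular point by their Cauchy data.

For minimizers in $\bR^n$ with $q<-1$, the rest of the free boundary has dimension at most $n-2$ if $m=2$, and at most $n-3$ if $m\ge3$. Explicit minimizers attain these bounds for $m=2,3$ and every such $q$.
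\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}
This paper is about the free boundary of solutions to
\begin{equation}\label{system}
\Delta\uu=\kp(\kp-1)|\uu|^{q-1}\uu\quad\text{in }\Omega(\uu):=\{|\uu|>0\},
\end{equation}
where $-3<q<1$, $\uu:D\subset\bR^n\to\bR^m$, $n\ge2$ and $m\ge1$. We use the constants
\[
\kp=\frac2{1-q}>\frac12,\qquad \gamma=1+q=2-\frac2\kp\in(-2,2),\qquad s=\kp\gamma=2\kp-2>-1 .
\]
The system comes from the vectorial Alt--Phillips energy
\[
J(\uu,D)=\int_De(\uu),\qquad e(\uu)=|\nabla\uu|^2+F(\uu),\qquad F(\uu)=\kp^2|\uu|^\gamma\chi_{\{|\uu|>0\}} .
\]
For $0\le q<1$, a constant multiple of $\uu$ solves $\Delta\uu=|\uu|^{q-1}\uu\chi_{\{|\uu|>0\}}$. The case $q=-1$ is the vectorial Bernoulli problem. For $q<-1$ the potential is unbounded near $\uu=0$.

For $0\le q<1$, the regular part of the free boundary is $C^{1,\alpha}$ by \cite{ASUW,FSW}, and Fotouhi and Koch \cite{FK} proved that it is analytic. De Silva, Jeon and Shahgholian \cite{DJS} extended analyticity to minimizers with $-1<q<0$. For $q=-1$ see \cite{CSY,KL,MTV}. The scalar problem with $u\ge0$ goes back to \cite{AP}; see \cite{RR} for smoothness when $-1<q<0$. Below $q=-1$, the results known to us concern only this scalar problem: De Silva and Savin \cite{DS} obtained $C^{1,\alpha}$ regularity outside a set of dimension $n-3$, and Carducci and Tortone \cite{CT} obtained $C^\infty$ regularity (see also \cite{CLW}).

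Our purpose is to prove analyticity for all these exponents and all $m$, without minimality. For $q<-1$ this appears to be new even for nonnegative scalar minimizers. We work with stationary solutions in the spirit of \cite{W,KW}; see \cite{DHN,Re} for recent work on the regularity of such solutions. Fix an arbitrarily small $\beta\in(0,\frac12]$.

\begin{definition}
A map $\uu\in H^1_{loc}(D)\cap C^{0,\beta}_{loc}(D)$ with $F(\uu)\in L^1_{loc}(D)$ is a \emph{variational solution} if it solves \eqref{system} classically and
\begin{equation}\label{stationary}
\int T:D\Xi=0\quad\text{for all }\Xi\in C_c^\infty(D;\bR^n),\qquad T:=e(\uu)I-2(\nabla\uu)^t\nabla\uu .
\end{equation}
\end{definition}

The weak solutions of \cite{FK} are variational solutions, since they belong to $W^{2,p}_{loc}$ for all $p<\infty$. So are all local minimizers of $J$ (Proposition \ref{prop:min}). The free boundary is $\Gamma(\uu)=D\cap\partial\Omega(\uu)$, and the \emph{half-space solutions} form the class
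\[
\bH:=\{x\mapsto (x\cdot\nu)_+^\kp\,\ba:\ \nu\in\mathbb S^{n-1},\ \ba\in\mathbb S^{m-1}\}.
\]

\begin{definition}
The set $\cR_\uu$ of \emph{regular points} consists of those $x_0\in\Gamma(\uu)$ for which $\uu_{x_0,r}(x):=r^{-\kp}\uu(x_0+rx)$ converges locally uniformly to an element of $\bH$ along some sequence $r\to0$.
\end{definition}

\begin{theorem}\label{main}
Let $-3<q<1$. There is $\e=\e(n,m,q,\beta)>0$ with the following property. If $\uu$ is a variational solution in $B_1$, $0\in\Gamma(\uu)$, and $\|\uu-\hh\|_{L^\infty(B_1)}\le\e$ for some $\hh\in\bH$, then near the origin
\[
\uu=\rho_+^\kp\,\theta,\qquad |\theta|=1,\qquad |\nabla\rho|=1\ \text{ on }\{\rho=0\},
\]
where $\rho$ and $\theta$ are analytic in a full neighborhood of the origin.

Consequently, for every variational solution, $\cR_\uu$ is open in $\Gamma(\uu)$ and is an analytic hypersurface, and $|\uu|^{1/\kp}$ and $\uu/|\uu|$ are analytic up to $\cR_\uu$.
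\end{theorem}

The range cannot be enlarged. For $q\le-3$ the maps in $\bH$ have infinite energy near their free boundary, and for $q\ge1$ there are no half-space solutions. The existence theorem of \cite{FK} also extends to the whole range.

\begin{theorem}\label{existence}
Let $-3<q<1$, let $\Gamma\ni0$ be an oriented analytic hypersurface, and let $\theta_0:\Gamma\to\mathbb S^{m-1}$ be analytic. There is exactly one germ at $0$ of a variational solution such that $0\in\cR_\uu$, $\Omega(\uu)$ is the positive side of $\Gamma$, and $\uu/|\uu|=\theta_0$ on $\Gamma$.
\end{theorem}

In the new range we also bound the set where Theorem \ref{main} does not apply.

\begin{theorem}\label{singular}
Let $-3<q<-1$, $m\ge2$ and $N=\min\{m,3\}$.
\begin{enumerate}[(i)]
\item If $\uu$ is a local minimizer of $J$, then $\Gamma(\uu)\setminus\cR_\uu$ is empty for $n<N$, locally finite for $n=N$, and of Hausdorff dimension at most $n-N$ for $n>N$.
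\item Let $n\ge N$ and $\bar x=(x_1,\dots,x_N,0,\dots,0)\in\bR^m$. The map
\[
\uu_*(x)=\Big(\frac{\kp}{\kp+N-1}\Big)^{\kp/2}|\bar x|^{\kp-1}\bar x
\]
is a local minimizer in $\bR^n$ if $m\in\{2,3\}$, and also if $m\ge4$ and $\kp\ge\frac{19}{20}$. In these cases (i) is therefore sharp.
\end{enumerate}
\end{theorem}

We leave two questions open: whether H\"older continuity can be weakened to continuity for non-minimizing solutions, and whether (i) is sharp when $m\ge4$ and $\kp<\frac{19}{20}$.

The first part of the proof is an excess decay argument modeled on Allard's theorem \cite{Al}. It rests on a Caccioppoli inequality, \eqref{cacc}, that holds for stationary solutions whenever $s>-1$. We then apply the hodograph transform \cite{KN} to $|\uu|^{1/\kp}$, in divergence form as in \cite{CT}, with the quotients $u^i/u^1$ as further unknowns, as in \cite{FK}. Tangential analyticity follows from Angenent's parameter trick \cite{An}, which was used for this system in \cite{FK}. In the normal direction we use a Cauchy--Kowalevski argument with a norm of the type found in \cite{Ca}. The linear estimates are taken from \cite{TTV}.

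\subsection{Notation}
We write $x=(x',x_n)$ and $B_r^+=B_r\cap\{x_n>0\}$, and $\nabla'$, $\rdiv'$ act in $x'$. Constants $c,C$ depend only on $n,m,q,\beta$ unless stated otherwise. In $\Omega=\Omega(\uu)$ we set
\[
\rho=|\uu|^{1/\kp},\qquad\theta=\uu/|\uu|,\qquad\omega=\kp^{-1}\rho\nabla\theta .
\]
Outside $\Omega$, the function $\rho$ and every expression containing a factor $\rho^s$ are set to zero. Recall that $\nabla\uu=0$ a.e.\ there. We have
\[
\nabla\uu=\kp\rho^{\kp-1}(\theta\otimes\nabla\rho+\omega),\qquad e(\uu)=\kp^2\rho^s(|\nabla\rho|^2+1+|\omega|^2),
\]
and \eqref{system} is equivalent to
\begin{equation}\label{polar}
\begin{gathered}
\rho\Delta\rho+(\kp-1)(|\nabla\rho|^2-1)=\kp^{-1}\rho^2|\nabla\theta|^2,\\
\Delta\theta+2\kp\rho^{-1}\nabla\rho\cdot\nabla\theta+|\nabla\theta|^2\theta=0 .
\end{gathered}
\end{equation}

\subsection{Outline of the paper}
Section \ref{sec:reg} contains the monotonicity formula and the compactness results. In Section \ref{sec:decay} we prove decay of the excess, and in Section \ref{sec:hod} we flatten the free boundary. Theorems \ref{main} and \ref{existence} are proved in Section \ref{sec:main}, and Theorem \ref{singular} in Section \ref{sec:min}.

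\section{Some regularity results for variational solutions}\label{sec:reg}

Let $\uu$ be a variational solution. In the sense of distributions in $D$,
\begin{equation}\label{outer}
\tfrac12\Delta|\uu|^2=|\nabla\uu|^2+\tfrac\gamma2F(\uu),\qquad \rdiv(u^i\nabla u^j-u^j\nabla u^i)=0 .
\end{equation}
To see this, test \eqref{system} with $\vp\,g_\delta(|\uu|)M\uu$, where $\vp\in C_c^\infty(D)$, $M$ is the identity or an antisymmetric matrix, and $g_\delta(t)=\min\{1,(t/\delta-1)_+\}$. The term containing $g_\delta'$ is at most $C\int_{\{\delta<|\uu|<2\delta\}}|\vp||\nabla\uu|^2$, which tends to zero with $\delta$.

We need the formula of Weiss \cite{W} with a free homogeneity parameter.

\begin{proposition}\label{prop:mon}
For $0<\lambda\le\kp$ the function
\[
W_\lambda(x_0,r)=r^{2-n-2\lambda}\Big(\int_{B_r(x_0)}e(\uu)-\frac\lambda r\int_{\partial B_r(x_0)}|\uu|^2\Big)
\]
is nondecreasing in $r$. If $W_\kp(x_0,\cdot)$ is constant, then $\uu$ is $\kp$-homogeneous about $x_0$.
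\end{proposition}

\begin{proof}
Let $x_0=0$. Radial test functions in \eqref{stationary} and \eqref{outer} give, for a.e.\ $r$,
\[
r\int_{\partial B_r}(e-2|\partial_r\uu|^2)=\int_{B_r}\big((n-2)e+2F\big),\qquad
\int_{\partial B_r}\uu\cdot\partial_r\uu=\int_{B_r}\Big(e-\frac F\kp\Big).
\]
Inserting these in the derivative of the locally absolutely continuous function $W_\lambda$, we get
\[
W_\lambda'=2r^{2-n-2\lambda}\Big(\int_{\partial B_r}\Big|\partial_r\uu-\frac\lambda r\uu\Big|^2+\frac{\kp-\lambda}{\kp r}\int_{B_r}F\Big).\qedhere
\]
\end{proof}

The next two lemmas keep the free boundary away from regions where $\uu$ is nearly zero, or nearly a large constant.

\begin{lemma}\label{lem:clear}
There is $\eta_0>0$ such that a variational solution in $B_1$ with $\int_{B_1}(e(\uu)+|\uu|^2)\le\eta_0$ vanishes in $B_{1/2}$.
\end{lemma}

\begin{proof}
After rescaling about points of $B_{1/2}$, it suffices to show $\uu(0)=0$. Put $M(r)=\int_{B_1}(e(\uu_{0,r})+|\uu_{0,r}|^2)$. Take a Sobolev exponent $p>2$ and write $2=\vartheta\gamma+(1-\vartheta)p$ with $0<\vartheta<1$. The H\"older and Sobolev inequalities give
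\[
\int_{B_1}|\uu_{0,r}|^2\le CM(r)^{\vartheta+(1-\vartheta)p/2}=CM(r)^{1+\vartheta/\kp}.
\]
For $t\le\frac12$ we have $W_\kp(0,t)\le W_\kp(0,\frac12)\le C\eta_0$. Averaging over $t\in(r/2,r)$ yields
\[
M(r/2)\le C_1\eta_0+CM(r)^{1+\vartheta/\kp}\qquad(r\le\tfrac12),
\]
and we may assume $M(\frac12)\le C_1\eta_0$. For small $\eta_0$, induction gives $M(2^{-j})\le2C_1\eta_0$ for all $j$. By continuity, $\uu(0)=0$.
\end{proof}

\begin{lemma}\label{lem:holes}
There are $\eta_1,c>0$ with the following property. If $\uu$ is a variational solution in $B_1$, $\ba\in\bR^m$, $|\ba|\ge1$ and $\int_{B_1}(e(\uu)+|\uu-\ba|^2)\le\eta_1|\ba|^2$, then $|\uu|\ge c$ in $B_{1/4}$.
\end{lemma}

\begin{proof}
Let $\lambda\in(0,\beta)$ be small; the constants $C$ below do not depend on it. For $y\in\overline{B_{1/2}}$ put $H(t)=\fint_{\partial B_t(y)}|\uu|^2$. There is $r\in(\frac14,\frac12)$ with $H(r)\ge|\ba|^2/4$. If $\eta_1$ is small compared with $\lambda$, then $W_\lambda(y,r)\le-c_1$ with $c_1=c_1(\lambda)>0$. By monotonicity,
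\begin{equation}\label{freq}
t^{2-n}\int_{B_t(y)}e(\uu)+c_1t^{2\lambda}\le C\lambda H(t)\qquad(0<t\le\tfrac14).
\end{equation}
Since $\uu\in C^{0,\beta}$ and $\lambda<\beta$, this forces $\uu(y)\ne0$.

Hence $\rho(x)/(\frac12-|x|)$ attains a positive minimum $\sigma$ in $B_{1/2}$, say at $y$. We must bound $\sigma$ from below, and may assume $\sigma\le\frac12$. Then $\rho\ge\rho(y)/2$ in $B_{\rho(y)}(y)$. With $t=\sqrt\lambda\,\rho(y)$, we thus have $\Delta\uu=V\uu$ in $B_t(y)$, where $t^2|V|\le C\lambda$. Let $\bar\uu$ be the mean of $\uu$ on $\partial B_t(y)$. By \eqref{freq} and the Poincar\'e inequality,
\[
\fint_{B_t(y)}|\uu-\bar\uu|^2+\fint_{\partial B_t(y)}|\uu-\bar\uu|^2\le C\lambda H(t).
\]
So $|\bar\uu|^2\ge(1-C\lambda)H(t)$, and the interior estimate for $\uu-\bar\uu$ gives $|\uu(y)-\bar\uu|^2\le C\lambda H(t)$. Fixing $\lambda$ small, we obtain $\rho(y)^{2\kp}\ge H(t)/4\ge c\rho(y)^{2\lambda}$. As $\lambda<\kp$, this gives $\sigma\ge\rho(y)\ge c$.
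\end{proof}

For a unit vector $\nu$ we define the \emph{excess} by
\[
X_\nu=\rho^s(|\nabla\rho-\nu|^2+|\omega|^2),\qquad E(\uu,\nu)=\int_{B_1}X_\nu .
\]
The function $f=\rho^{s+1}/(s+1)$ belongs to $W^{1,1}_{loc}$ and $\nabla f=\rho^s\nabla\rho$, as one sees by replacing $\rho$ with $\max(\rho,\delta)$. Therefore
\begin{equation}\label{excess-id}
\kp^2X_\nu=\big|\nabla\uu-\kp|\uu|^{\gamma/2}\theta\otimes\nu\big|^2=e(\uu)-2\kp^2\partial_\nu f .
\end{equation}

Uniform closeness to $\bH$ implies small excess, although for $q<-1$ the potential is large where $\uu$ is small. The test function below is the one used for the doubling property of adjoint solutions, cf.\ \cite{FS}.

\begin{lemma}\label{lem:initial}
If variational solutions $\uu_k$ converge uniformly in $B_1$ to $\hh=(x_n)_+^\kp\ba\in\bH$, then $\int_{B_{1/2}}X_{\ee_n}(\uu_k)\to0$.
\end{lemma}

\begin{proof}
Since $\gamma>-2$, there is $b>1$ with $1+b\gamma/2>0$. The tensor
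\[
S(\uu)=T+b\big(|\nabla\uu|^2+\tfrac\gamma2F(\uu)\big)I
\]
satisfies $c\,e(\uu)I\le S(\uu)\le Ce(\uu)I$. By \eqref{stationary} and \eqref{outer},
\[
\int S(\uu):D^2\vp=\frac b2\int|\uu|^2\Delta^2\vp\qquad\text{for }\vp\in C^4_c(B_1).
\]
This holds for $\uu_k$ and for $\hh$, so $\int S(\uu_k):D^2\vp\to\int S(\hh):D^2\vp$.

Take $\vp=(\frac9{16}-|x-\frac18\ee_n|^2)_+^l$ with $l$ large. On $\{x_n\le\frac1{16}\}$ the term of order $l^2$ in $D^2\vp$ dominates. Thus $S(\uu_k):D^2\vp$ is nonnegative on this set, and at least $c\,e(\uu_k)$ on its intersection with $B_{1/2}$. On compact subsets of $B_1^+$ the convergence $\uu_k\to\hh$ is smooth. Hence, for $0<t<\frac1{16}$,
\[
c\limsup_k\int_{B_{1/2}\cap\{x_n\le t\}}e(\uu_k)\le\int_{\{x_n\le t\}}S(\hh):D^2\vp\le Ct^{s+1}.
\]
Since $X_{\ee_n}\le Ce(\uu)$, the lemma follows on letting $t\to0$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\uu_k$ be variational solutions in $B_1$ with $0\in\Gamma(\uu_k)$, $|\uu_k|\le2$ and $E(\uu_k,\ee_n)\to0$. Along a subsequence:
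\begin{enumerate}[(i)]
\item $\uu_k\to(x_n)_+^\kp\ba\in\bH$ locally uniformly in $B_1$ and smoothly in $B_1^+$;
\item on each compact subset of $B_1\cap\{x_n<0\}$, $\uu_k=0$ for large $k$;
\item $\limsup_k\int_{B_r\cap\{x_n<t\}}\rho_k^s\le Ct^{s+1}$ for $r<1$ and $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{excess-id} the energies are locally bounded, so we may assume $\uu_k\to\hh$ a.e.\ and weakly in $H^1_{loc}$. Also by \eqref{excess-id}, $\nabla'\hh=0$. Thus $\hh$ is a continuous function of $x_n$. For $G\in C_c^\infty(\bR^m\setminus\{0\})$ we have
\[
\partial_nG(\uu_k)-\kp|\uu_k|^{\gamma/2-1}DG(\uu_k)\uu_k\to0\quad\text{in }L^2 .
\]
So $\partial_n\hh=\kp|\hh|^{\gamma/2-1}\hh$ where $\hh\neq0$. It follows that $\hh=(x_n-b)_+^\kp\ba$ with $|\ba|=1$ and $b\le1$. As $f_k$ converges in $L^1$, \eqref{excess-id} shows that $e(\uu_k)\rightharpoonup e(\hh)$ as measures.

We now rescale small balls. Near a point with $x_n<b$, Lemma \ref{lem:clear} gives $\uu_k=0$ for large $k$. Near a point with $x_n>b$, Lemma \ref{lem:holes} bounds $|\uu_k|$ from below, so the convergence is smooth there. Since $0\in\Gamma(\uu_k)$, we get $b=0$. Part (iii) follows from the convergence of the energies.

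It remains to control $\uu_k$ near $\{x_n=0\}$. The function $g_k=\max(|\uu_k|,t^\kp)$ satisfies $\Delta g_k\ge-Ct^{-2}g_k$. For $x_0$ on this plane and small $t$, the local maximum principle gives
\[
\limsup_k\sup_{B_t(x_0)}|\uu_k|^2\le C\fint_{B_{2t}(x_0)}\max(|\hh|,t^\kp)^2\le Ct^{2\kp}.\qedhere
\]
\end{proof}

\section{Decay of the excess and a degenerate equation}\label{sec:decay}

For $a>-1$, smooth functions are dense in $H^1(B_1^+,x_n^adx)$ and the weighted Poincar\'e inequality holds. We use the following result of Terracini, Tortone and Vita.

\begin{theorem}[{\cite[Theorem 1.1 and Section 2.1]{TTV}}]\label{schauder}
Let $a>-1$, $l\in\{0,1\}$ and $r<1$. Let $A,G\in C^{l,1/2}(\overline{B_1^+})$, with $A$ symmetric and uniformly elliptic. Suppose that $w\in H^1(B_1^+,x_n^adx)$ satisfies
\[
\int_{B_1^+}x_n^a(A\nabla w+G)\cdot\nabla\vp=0\qquad\text{for all }\vp\in C_c^\infty(B_1).
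\]
Then $(A\nabla w+G)\cdot\ee_n=0$ on $\{x_n=0\}$, and
\[
\|w\|_{C^{l+1,1/2}(B_r^+)}\le C\big(\|w\|_{L^2(B_1^+,x_n^adx)}+\|G\|_{C^{l,1/2}(B_1^+)}\big),
\]
where $C$ depends only on $n,a,r$, the ellipticity constants and $\|A\|_{C^{l,1/2}}$.
\end{theorem}

Write $X=X_{\ee_n}$ and $p=\nabla\rho-\ee_n$. A direct computation gives
\begin{equation}\label{Q}
\kp^{-2}T\ee_n=-2\rho^sp+Q,\qquad Q=\rho^s\big((|p|^2+|\omega|^2)\ee_n-2p_np-2\omega^t\omega\ee_n\big).
\end{equation}
In particular $|Q|\le3X$, and \eqref{stationary} gives
\begin{equation}\label{almost}
\int(2\rho^sp-Q)\cdot\nabla\vp=0\qquad\text{for all }\vp\in C_c^\infty(D).
\end{equation}

\begin{lemma}
Let $b\in\bR$, $w=\rho-x_n-b$ and $0\le\vp\in C_c^\infty(D)$. Then
\begin{equation}\label{cacc}
(s+1)\int X\vp\le-\int\big(2\rho^swp+(x_n+b)Q\big)\cdot\nabla\vp .
\end{equation}
\end{lemma}

\begin{proof}
Using $(x_n+b)\vp$ in \eqref{almost}, we get
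\[
\int(Q_n-2\rho^sp_n)\vp+(x_n+b)(Q-2\rho^sp)\cdot\nabla\vp=0 .
\]
The first identity in \eqref{outer} reads
\[
\int\rho^s\big((s+2)(|\nabla\rho|^2+|\omega|^2)+s\big)\vp+2\rho^{s+1}\nabla\rho\cdot\nabla\vp=0 .
\]
Subtracting $2\int\partial_n(\rho^{s+1}\vp)=0$ turns this into
\[
\int\big((s+2)X+2\rho^sp_n\big)\vp+2\rho^{s+1}p\cdot\nabla\vp=0 .
\]
Add the first and third displays, and use $Q_n\ge-X$.
\end{proof}

\begin{proposition}\label{prop:decay}
There are $\tau\in(0,\frac18)$, $\e_0>0$ and $C_0$ with the following property. Let $\uu$ be a variational solution in $B_1$ with $0\in\Gamma(\uu)$, $|\uu|\le2$ and $E:=E(\uu,\nu)\le\e_0$. Then:
\begin{enumerate}[(i)]
\item $|\uu_{0,\tau}|\le2$ in $B_1$, and $E(\uu_{0,\tau},\nu')\le\tau E$ for some unit vector $\nu'$ with $|\nu'-\nu|\le C_0\sqrt E$;
\item $|\nabla\rho-\nu|+|D^2\rho|+|\nabla\theta|\le C_0\sqrt E$ at each $x\in\Omega$ with $\frac\tau2\le|x|=\dist(x,\Gamma)\le\frac12$.
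\end{enumerate}
\end{proposition}

\begin{proof}
The constant $\tau$ is fixed in Step 3. Suppose that the claim fails with $C_0=k$ for solutions $\uu_k$ with $\nu=\ee_n$ and $E_k\to0$. Apply Lemma \ref{lem:compact}. The bound $|(\uu_k)_{0,\tau}|\le2$ holds for large $k$, and the other assertions are trivial if $E_k=0$. So let $\delta_k=\sqrt{E_k}>0$.

\medskip\noindent{\bf Step 1: linearization.}
Let $w_k=\rho_k-x_n-b_k$ and $\psi_k=\theta_k-\ba_k$, with constants chosen so that both have mean zero on $B_{1/4}(\ee_n/2)$. Note that $b_k\to0$. In \eqref{polar} write
\[
|\nabla\rho_k|^2-1=(\nabla\rho_k+\ee_n)\cdot\nabla w_k,\qquad|\nabla\theta_k|^2=\nabla\theta_k:\nabla\psi_k .
\]
Then $(w_k,\psi_k)$ solves a homogeneous linear elliptic system whose coefficients are locally bounded in $B_1^+$ together with all their derivatives. Hence, along a subsequence, $(w_k,\psi_k)/\delta_k\to(w,\psi)$ in $C^2_{loc}(B_1^+)$, and
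\[
\int_{B_1^+}x_n^s\big(|\nabla w|^2+\kp^{-2}x_n^2|\nabla\psi|^2\big)\le1 .
\]
For a point $x$ as in (ii) we have $x-\frac\tau3\ee_n\in\Omega(\uu_k)$. So $x_n\ge\tau/4$ for large $k$, by Lemma \ref{lem:compact}(ii). Thus (ii) holds for large $k$.

For $r<1$, Lemma \ref{lem:compact}(iii) and the Cauchy--Schwarz inequality give
\[
\limsup_k\delta_k^{-1}\int_{B_r\cap\{x_n<t\}}\rho_k^s(|p_k|+|\omega_k|)\le Ct^{(s+1)/2}.
\]
We may therefore divide \eqref{almost} and the second identity in \eqref{outer} by $\delta_k$ and pass to the limit. Since $\ba\cdot\nabla\psi=0$, we obtain
\[
\int_{B_1^+}x_n^s\nabla w\cdot\nabla\vp=0,\qquad\int_{B_1^+}x_n^{s+2}\nabla\psi^i\cdot\nabla\vp=0\qquad(\vp\in C_c^\infty(B_1)).
\]
By Theorem \ref{schauder}, $w$ and $\psi$ are bounded in $C^2(B_{7/8}^+)$ by a constant independent of $\tau$, and $|\partial_nw|\le Cx_n$ there.

\medskip\noindent{\bf Step 2: the excess does not concentrate on $\{x_n=0\}$.}
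Fix $0<t<\frac18$ and let $\zeta=\zeta_1(x')\zeta_2(x_n)$. Here $\zeta_1$ is a cutoff supported in $\{|x'|<\frac34\}$ and equal to $1$ for $|x'|\le\frac12$. The cutoff $\zeta_2$ is supported in $[-2t,2t]$, equals $1$ on $[-t,t]$, and has $|\zeta_2'|\le2/t$. For large $k$, on $\Omega(\uu_k)\cap\supp\zeta$ we have
\[
x_n>-t,\qquad|w_k|+\rho_k+|x_n+b_k|\le Ct .
\]
In particular, $\zeta_2'$ contributes only on $\Pi=\{|x'|<\frac34,\ t<x_n<2t\}$, where the convergence of Step 1 holds.

Let $A_k=\int\rho_k^sw_k^2\zeta^2$. Expanding $\int\partial_n(f_kw_k^2\zeta^2)=0$ with $\partial_nf_k=\rho_k^s(1+\partial_nw_k)$ gives
\[
A_k\le Ct\sqrt{A_kE_k}+C\int_\Pi\rho_k^sw_k^2 .
\]
Hence $\limsup A_k/E_k\le C(t^2+t^{s+1})$. Next, \eqref{cacc} with $\vp=\zeta^2$ gives
\[
\int X(\uu_k)\zeta^2\le C\sqrt{A_kE_k}+CtE_k+C\int_\Pi\Big(\frac1t\rho_k^s|w_k||\partial_nw_k|+X(\uu_k)\Big).
\]
Because $|\partial_nw|\le Cx_n$, the last integral divided by $E_k$ has limit at most $Ct^{s+1}$. Therefore
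\begin{equation}\label{noconc}
\lim_{t\to0}\limsup_kE_k^{-1}\int_{B_{1/2}\cap\{x_n<t\}}X(\uu_k)=0 .
\end{equation}

\medskip\noindent{\bf Step 3: conclusion.}
Let $\nu_k$ be the unit vector in the direction of $\ee_n+\delta_k\nabla w(0)$. Since $\partial_nw(0)=0$, we have $(\nu_k-\ee_n)/\delta_k\to\nabla w(0)$. Moreover $X_{\nu_k}\le2X+CE_k\rho_k^s$. So \eqref{noconc} and Lemma \ref{lem:compact}(iii) yield
\[
\lim_kE_k^{-1}\int_{B_\tau}X_{\nu_k}(\uu_k)=\int_{B_\tau^+}x_n^s\big(|\nabla w-\nabla w(0)|^2+\kp^{-2}x_n^2|\nabla\psi|^2\big)\le C\tau^{n+s+2}.
\]
Choose $\tau$ with $C\tau<1$. Since $E(\uu_{0,\tau},\nu)=\tau^{-n-s}\int_{B_\tau}X_\nu$, part (i) holds for large $k$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:pointwise}
For each $\eta>0$ there is $\e>0$ such that, under the hypotheses of Theorem \ref{main} with $\hh=(x_n)_+^\kp\ba$,
\[
|\nabla\rho-\ee_n|\le\eta,\qquad|D^2\rho|+|\nabla\theta|\le\eta\rho^{-1/2}\qquad\text{in }\Omega\cap B_{1/8}.
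\]
\end{proposition}

\begin{proof}
Let $x\in\Omega\cap B_{1/8}$ and let $x_0\in B_{1/4}$ be a nearest point of $\Gamma$. Since $|\hh(x_0)|\le\e$, we have $|\uu_{x_0,1/4}|\le2$ in $B_1$ for small $\e$. By Lemma \ref{lem:initial}, $E_0=E(\uu_{x_0,1/4},\ee_n)$ is as small as we wish. Iterating Proposition \ref{prop:decay}(i) with $r_j=\tau^j/4$ gives unit vectors $\nu_j$ such that
\[
|\uu_{x_0,r_j}|\le2\ \text{ in }B_1,\qquad E(\uu_{x_0,r_j},\nu_j)\le\tau^jE_0,\qquad|\nu_j-\ee_n|\le C\sqrt{E_0}.
\]
Choose $j$ with $r_{j+1}/2<|x-x_0|\le r_j/2$. Then $\rho(x)\le Cr_j$. Part (ii) of the same proposition gives
\[
|\nabla\rho(x)-\ee_n|\le C\sqrt{E_0},\qquad|D^2\rho(x)|+|\nabla\theta(x)|\le C\sqrt{E_0}\,r_j^{-1/2}.\qedhere
\]
\end{proof}

\section{Partial hodograph transform}\label{sec:hod}

Let $\uu$ be as in Proposition \ref{prop:pointwise}, with $\ba=\ee_1$ and with $\eta$, $\e$ small. In the cylinder $Z=\{|x'|<\frac1{16},\,|x_n|<\frac1{16}\}$, the function $\rho$ is Lipschitz and uniformly close to $(x_n)_+$. Wherever it is positive, $\frac12\le\partial_n\rho\le2$. So $\Omega\cap Z$ is the region above a graph, and $\uu=0$ near the bottom of $Z$. The map
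\[
x\mapsto y=(x',\rho(x))
\]
is a diffeomorphism of $\Omega\cap Z$ onto a set containing $Z'=\{|y'|<\frac1{16},\,0<y_n\le\frac1{20}\}$. On $Z'$ we define $\vv=(v^1,\vv')=(v^1,\dots,v^m)$ by
\[
v^1(y)=x_n-y_n,\qquad v^i(y)=\frac{u^i(x)}{u^1(x)}\quad(2\le i\le m).
\]
By Proposition \ref{prop:pointwise},
\[
|\nabla v^1|\le C\eta,\qquad|D^2v^1|+|\nabla_y\theta|\le C\eta\,y_n^{-1/2}.
\]
Also $|\theta-\ee_1|\le\eta$ on $\{y_n=\frac1{20}\}$ if $\e$ is small. Thus $|\theta-\ee_1|\le C\eta$ in $Z'$, the quotients are well defined, and
\begin{equation}\label{holder}
\|v^1\|_{C^{1,1/2}(Z')}+\|\vv'\|_{C^{0,1/2}(Z')}+\|y_n^{1/2}\nabla\vv'\|_{L^\infty(Z')}\le C\eta .
\end{equation}
Here we used $v^1(0)=0$. The free boundary is the graph of $v^1(\cdot,0)$. After replacing $\uu$ by $\uu_{0,1/40}$, we may assume that $\vv$ is defined in $B_2^+$.

Set $\Lambda=1+\partial_nv^1$ and $L=I-\Lambda^{-1}\nabla v^1\otimes\ee_n$. Then
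\[
dx=\Lambda\,dy,\qquad\nabla_x=L\nabla_y,\qquad p=-\Lambda^{-1}\nabla v^1,\qquad\theta=\frac{(1,\vv')}{\sqrt{1+|\vv'|^2}},
\]
and the rows of $\omega$ are $\kp^{-1}y_nL\nabla_y\theta^i$. With $Q$ as in \eqref{Q}, define
\begin{align*}
\cA^1&=\Lambda L^t\big(-p+\tfrac12\rho^{-s}Q\big),&a_1&=s,\\
\cA^i&=(1+|\vv'|^2)^{-1}\Lambda L^tL\nabla v^i,&a_i&=s+2\quad(i\ge2).
\end{align*}
Each $\cA^i=\cA^i(y_n,\vv,\nabla\vv)$ is a polynomial in $y_n$ and extends holomorphically to small complex $(\vv,\nabla\vv)$. Moreover,
\begin{equation}\label{structure}
\cA^i=\nabla v^i+O(|\vv|^2+|\nabla\vv|^2),\qquad\cA^1_n=\tfrac12(1-|\nabla_x\rho|^2)+O(|\omega|^2).
\end{equation}
The second formula follows from $L\ee_n=\nabla_x\rho$ and $\Lambda\,\partial_{x_n}\rho=1$.

\begin{proposition}\label{prop:hod}
We have $\|\vv\|_{C^{1,1/2}(B_1^+)}\le C\eta$ and, for $1\le i\le m$,
\begin{equation}\label{degenerate}
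\int_{B_2^+}y_n^{a_i}\cA^i(y_n,\vv,\nabla\vv)\cdot\nabla\xi\,dy=0\qquad\text{for all }\xi\in C_c^\infty(B_2).
\end{equation}
\end{proposition}

\begin{proof}
The function $\xi(x',\rho(x))$ is Lipschitz. We may cut it off near the bottom of the cylinder, where $\uu=0$. By approximation it is admissible in \eqref{almost} and in the second identity of \eqref{outer}. Note that
\[
u^1\nabla_xu^i-u^i\nabla_xu^1=\rho^{s+2}(1+|\vv'|^2)^{-1}\nabla_xv^i .
\]
Changing variables gives \eqref{degenerate}. By \eqref{holder}, for $i\ge2$ this is a linear equation for $v^i\in H^1(B_2^+,y_n^{s+2}dy)$, with a symmetric elliptic matrix of class $C^{0,1/2}$. Theorem \ref{schauder} gives the remaining bound on $\vv'$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{existence}}\label{sec:main}

\subsection{Analyticity in the tangential variables}

\begin{proposition}\label{prop:tan}
Let $\delta>0$ be small, and let $\eta$ be small depending on $\delta$. Then $(\vv,\nabla\vv)(z,t)$ extends continuously to $\{z\in\bC^{n-1}:|z|<\delta\}\times[0,\frac1{10}]$. The extension is holomorphic in $z$ and bounded by $C\delta$.
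\end{proposition}

\begin{proof}
Take $\zeta_1\in C_c^\infty(B_{1/4})$ equal to $1$ on $B_{1/8}$, and $\zeta_2\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$. Put
\[
\Phi_z(y)=y+\zeta_1(y)(z,0),\qquad M_z=(D\Phi_z)^{-1}.
\]
For small $z\in\bC^{n-1}$ and small $\ww\in\mathcal X:=C^{1,1/2}(\overline{B^+_{1/2}};\bC^m)$, define
\[
\cN^i_z[\ww]=\det(D\Phi_z)\,M_z\,\cA^i(y_n,\ww,M_z^t\nabla\ww)-\nabla w^i,
\]
where $M_z^t$ acts on the gradient of each component. This is a holomorphic map of $(z,\ww)$ into $C^{0,1/2}$. By \eqref{structure}, it vanishes at $\ww=0$ and its derivative in $\ww$ has norm at most $C(|z|+\|\ww\|)$.

For $G=(G^1,\dots,G^m)\in C^{0,1/2}(\overline{B^+_{1/2}})$, consider the energy solution of
\[
\int_{B_1^+}y_n^{a_i}(\nabla w^i+\zeta_2G^i)\cdot\nabla\xi=0\qquad(\xi\in C_c^\infty(B_1))
\]
that vanishes on the curved part of $\partial B_1^+$. Let $KG$ be its restriction to $B_{1/2}^+$. By the energy estimate and Theorem \ref{schauder}, $K$ is a bounded operator into $\mathcal X$.

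For $|z|<\delta$ and $\|\vv\|\le\delta$, the map
\[
\ww\mapsto K\big(\cN_z[\vv+\ww]-\cN_0[\vv]\big)
\]
is therefore a uniform contraction of the ball $\{\|\ww\|_{\mathcal X}\le\delta\}$. Its fixed point $\ww_z$ depends holomorphically on $z$.

For real $z$, the diffeomorphism $\Phi_z$ preserves $y_n$ and is the identity outside $B_{1/4}$. Changing variables in \eqref{degenerate} shows that $\vv\circ\Phi_z-\vv$ is a fixed point. Its norm is at most $C\eta\le\delta$, so it equals $\ww_z$. Since $\Phi_z$ is a translation on $B_{1/8}$, the function $(\vv+\ww_z,\nabla(\vv+\ww_z))(0,t)$ is the required extension.
\end{proof}

\subsection{Analyticity of the solution}
Write $t=y_n$ and $U=(\vv,Y,P)$, where $Y=\nabla'\vv$ and $P^i=\cA^i_n$. By \eqref{structure} and the implicit function theorem, for small arguments
\[
\partial_t\vv=\cB(t,U),\qquad(\cA^i_1,\dots,\cA^i_{n-1})=\cC^i(t,U).
\]
Here $\cB$ and $\cC^i$ are holomorphic near $\{|t|,|U|\le2\delta_0\}$ for some $\delta_0\in(0,1)$, and real for real arguments.

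Testing \eqref{degenerate} with products $\xi_1(y')\xi_2(t)$, where $\xi_2(0)$ is arbitrary, gives
\[
t^{a_i}P^i(t)=-\int_0^t\sigma^{a_i}\rdiv'\cC^i\,d\sigma .
\]
Hence, with $\vv_0=\vv(\cdot,0)$ and $U(t)=U(\cdot,t)$,
\begin{equation}\label{CK}
\begin{aligned}
\vv(t)&=\vv_0+t\int_0^1\cB(\lambda t,U(\lambda t))\,d\lambda,\\
Y(t)&=\nabla'\vv_0+t\int_0^1\nabla'\big[\cB(\lambda t,U(\lambda t))\big]\,d\lambda,\\
P^i(t)&=-t\int_0^1\lambda^{a_i}\rdiv'\big[\cC^i(\lambda t,U(\lambda t))\big]\,d\lambda .
\end{aligned}
\end{equation}
These equations make sense for complex $t$.

\begin{lemma}\label{lem:CK}
Let $0<R\le\delta_0$, and let $\vv_0$ be holomorphic in $\{|z|<2R\}$ with $|(\vv_0,\nabla'\vv_0)|\le\delta_0$. Then \eqref{CK} has a unique holomorphic solution near $(z,t)=(0,0)$. Moreover, suppose that $\tilde U$ is a continuous solution on $\{|z|<2R\}\times[0,t_0]$, with $t_0>0$, which is holomorphic in $z$ and satisfies $|\tilde U|\le\delta_0$. Then $\tilde U$ agrees with the holomorphic solution near the origin.
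\end{lemma}

\begin{proof}
Uniqueness among holomorphic solutions holds because \eqref{CK} determines the Taylor coefficients in $t$ recursively.

For $\mu\in(0,1)$ put $d(z,t)=R-|z|-|t|/\mu$. We use two Banach spaces. The first consists of holomorphic functions on $\{d>0\}\subset\bC^{n-1}\times\bC$. The second consists of continuous functions on $\{d>0,\ t\ge0\}$ that are holomorphic in $z$. Both carry the norm
\[
\|U\|=\sup|U|+\sup d^{1/2}|\nabla'U| .
\]
In either space let $\mathcal M=\{|U|\le2\delta_0,\ d^{1/2}|\nabla'U|\le M\}$, where $M$ is large and independent of $\mu$. By Cauchy's estimate, $\tilde U\in\mathcal M$ for small $\mu$. The maps $U\mapsto\cB(t,U)$ and $U\mapsto\cC^i(t,U)$ are bounded and Lipschitz on $\mathcal M$, uniformly in $\mu$.

For any $G$ in these spaces, Cauchy's estimate on a ball of radius $d/2$ gives $|(\nabla')^2G|\le C\|G\|d^{-3/2}$. Also $d(z,\lambda t)=d(z,t)+(1-\lambda)|t|/\mu$. For $a>-1$, splitting the integrals at $\lambda=\frac12$ gives
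\[
|t|\int_0^1\frac{\lambda^a\,d\lambda}{d(z,\lambda t)^{1/2}}\le C_a\mu,\qquad|t|\int_0^1\frac{\lambda^a\,d\lambda}{d(z,\lambda t)^{3/2}}\le\frac{C_a\mu}{d(z,t)^{1/2}} .
\]
So the integral terms in \eqref{CK} define a map on $\mathcal M$ whose size and Lipschitz constant are $O(\mu)$. For small $\mu$, \eqref{CK} therefore has exactly one solution in $\mathcal M$, in each of the two spaces. The restriction of the first solution is the second, and this is $\tilde U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\delta$, then $\eta$, then $\e$ small. By Proposition \ref{prop:tan}, $U$ extends to complex $z$ with $|U|\le\delta_0$. The identities \eqref{CK} persist there by analytic continuation. By Lemma \ref{lem:CK}, $\vv$ extends analytically to a full neighborhood of $y=0$.

Thus $y\mapsto(y',y_n+v^1(y))$ is a local analytic diffeomorphism. So $\rho=y_n$ and $\theta$ extend analytically in $x$, and $\uu=\rho_+^\kp\theta$. On $\{t=0\}$ we have $P^1=0$ and $\omega=0$, and \eqref{structure} gives $|\nabla\rho|=1$ there. In particular all nearby free boundary points are regular. For the last assertion, apply this to a suitable $\uu_{x_0,r}$ with $x_0\in\cR_\uu$.
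\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{existence}]
Choose coordinates in which $\theta_0(0)=\ee_1$ and the positive side of $\Gamma$ is $\{x_n>v_0^1(x')\}$, with $v_0^1(0)=0$ and $\nabla'v^1_0(0)=0$. Put $v_0^i=\theta_0^i/\theta_0^1$ for $i\ge2$. After a dilation, $\vv_0$ satisfies the hypothesis of Lemma \ref{lem:CK}. By Theorem \ref{main}, any solution with these data gives, after a further dilation, an analytic solution of \eqref{CK}. This proves uniqueness.

Conversely, the solution from Lemma \ref{lem:CK} is real for real arguments. It satisfies $Y=\nabla'\vv$ and $\partial_t\vv=\cB$, hence $P^i=\cA^i_n$. Thus $\rdiv(t^{a_i}\cA^i)=0$ for $t>0$ and $\cA^i_n=0$ for $t=0$. Invert the hodograph transform and set $\uu=\rho_+^\kp\theta$.

In $\{\rho>0\}$, the equations with $i\ge2$ say that $\Delta\uu$ is parallel to $\uu$. The equation with $i=1$ says that
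\[
0=\rdiv(T\ee_n)=-2\,\partial_n\uu\cdot\big(\Delta\uu-\kp(\kp-1)|\uu|^{q-1}\uu\big).
\]
Since $\partial_n\uu\cdot\uu>0$, we obtain \eqref{system}, and hence $\rdiv T=0$ in $\{\rho>0\}$. By \eqref{structure}, $|\nabla\rho|=1$ on $\Gamma$. Therefore $0\in\cR_\uu$ and
\[
T\nabla\rho=\kp^2\rho^s\big((1-|\nabla\rho|^2)\nabla\rho+O(|\omega|^2)\big)=O(\rho^{s+1}).
\]
Integrating by parts on $\{\rho>t\}$ and letting $t\to0$ gives \eqref{stationary}.
\end{proof}

\section{Minimizers and proof of Theorem \ref{singular}}\label{sec:min}

\subsection{Regularity and compactness}
A local minimizer is a map $\uu\in H^1_{loc}$ of locally finite energy that minimizes $J$ under compactly supported changes. When $q<-1$, a competitor may have infinite potential energy. We correct it by averaging over translations in the target, in the manner of \cite{HKL}.

\begin{lemma}\label{lem:correct}
Let $q<-1$. Let $A$ be a ball, an annulus or a bounded cylinder, $d=\dist(\cdot,\partial A)$ and $\bg\in H^1(A;\bR^m)$. If $m\ge2$, there is $\ww\in\bg+H^1_0(A)$ with
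\[
J(\ww,A)\le\int_A|\nabla\bg|^2+C\int_Ad^s .
\]
If $m=1$, then for each $M\ge1$ the same holds with the right side $(1+C/M)\int_A|\nabla\bg|^2+C_M\int_Ad^s$.
\end{lemma}

\begin{proof}
For $m\ge2$, let $\ww_\ba=\bg+d^\kp\ba$ and average over $\ba$ in the unit ball of $\bR^m$. The mixed term in $|\nabla\ww_\ba|^2$ has mean zero. Since $-m<\gamma<0$, the mean of $F(\ww_\ba)$ is at most $Cd^{\kp\gamma}=Cd^s$. So some $\ba$ works.

For $m=1$, let $\Psi(t)=|t|^{\kp-1}t$ for $|t|<1$ and $\Psi(t)=t$ otherwise. Put $t=d^{-\kp}g$ and $w_a=d^\kp\Psi(t+a)$ for $|a|\le M$. Then $|w_a-g|\le C_Md^\kp$. For a.e.\ $a$, by mollifying $\Psi$ and using Fubini's theorem,
\[
\nabla w_a=\Psi'(t+a)\nabla g+\kp d^{\kp-1}\big(\Psi(t+a)-t\Psi'(t+a)\big)\nabla d .
\]
The last bracket is at most $C_M(1+\Psi'(t+a))$ in modulus. The means of $\Psi'(t+a)^2$ and $|\Psi(t+a)|^\gamma$ in $a$ are at most $1+C/M$, because $s>-1$. Young's inequality concludes the proof.
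\end{proof}

\begin{proposition}\label{prop:min}
For $-3<q<1$ and $m\ge1$, local minimizers are variational solutions. If $q<-1$, they belong to $C^{0,\kp}_{loc}$ and satisfy $J(\uu,B_r(x))\le Cr^{n+s}$ locally, with bounds depending only on the energy in a larger ball.
\end{proposition}

\begin{proof}
Once $\uu\in C^{0,1/2}_{loc}$, outer variations in $\Omega$ give \eqref{system} and inner variations give \eqref{stationary}. This H\"older continuity is known for $q\ge-1$; see \cite{FSW,DJS,MTV}.

For $q<-1$, apply Lemma \ref{lem:correct} to the harmonic replacement $\bg$ of $\uu$ in $B_r(x)$. Minimality gives
\[
\int_{B_r(x)}|\nabla(\uu-\bg)|^2+F(\uu)\le\frac CM\int_{B_r(x)}|\nabla\uu|^2+C_Mr^{n+s}.
\]
Since $n+s=n-2+2\kp<n$, the standard Campanato iteration with $M$ large gives the energy bound. Morrey's lemma then gives $\uu\in C^{0,\kp}_{loc}$.
\end{proof}

From now on $q<-1$ and $m\ge2$.

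\begin{lemma}\label{lem:mincompact}
Let local minimizers $\uu_k$ with locally bounded energies converge locally uniformly to $\uu$. Then $\uu$ is a local minimizer, and the energies converge on compactly contained balls. Interior limits of points of $\Gamma(\uu_k)\setminus\cR_{\uu_k}$ belong to $\Gamma(\uu)\setminus\cR_\uu$.
\end{lemma}

\begin{proof}
By Fatou's lemma, $J$ is lower semicontinuous. Let $\ww=\uu$ outside $B_r$, where $B_r\Subset B_R\Subset D$. Pass to a subsequence along which $J(\uu_k,B_r)$ tends to its upper limit. Divide $B_R\setminus B_r$ into $l$ annuli of equal width. On one of them, $A$, we have $\int_A(|\nabla\uu_k|^2+|\nabla\uu|^2)\le C/l$ for infinitely many $k$.

Use $\ww$ in the ball enclosed by $A$. On $A$, interpolate linearly between $\uu$ and $\uu_k$ and apply Lemma \ref{lem:correct}. Comparing $\uu_k$ with this map gives
\[
J(\uu,B_r)\le\limsup_kJ(\uu_k,B_r)\le J(\ww,B_R)+O(l^{-1}+l^{-s-1}).
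\]
Letting $l\to\infty$ and then $R\to r$ proves minimality. The choice $\ww=\uu$ gives convergence of the energies. A limit of free boundary points lies in $\Gamma(\uu)$ by Lemma \ref{lem:clear}. If it is regular, then so are the approximating points for large $k$, by Theorem \ref{main}.
\end{proof}

\subsection{The singular set}
By Propositions \ref{prop:min} and \ref{prop:mon} and Lemma \ref{lem:mincompact}, blow-ups at free boundary points exist and are nonzero $\kp$-homogeneous minimizers in $\bR^n$. We call such maps \emph{cones}. A blow-up of a cone at a free boundary point $x_0\ne0$ is invariant in the direction $x_0$. It is then a cone in the remaining variables, as one sees by comparing on long cylinders and using Lemma \ref{lem:correct} at the two ends.

So Federer's dimension reduction \cite[Appendix A]{Si} applies, as in \cite{W}. It shows that Theorem \ref{singular}(i) holds provided every cone in dimension less than $N$ is a half-space solution.

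\begin{proof}[Proof of Theorem \ref{singular}(i)]
Let $\uu$ be a cone in $\bR^l$, where $l=1$, or $l=2$ and $m\ge3$.

\medskip\noindent{\bf Step 1: $\uu$ vanishes somewhere outside the origin.}
Suppose not. If $l=1$, there is a unit vector $\ba$ with $\ba\cdot\uu\ge0$ everywhere, since $m\ge2$. If $l=2$, write $\uu=r^\kp\bg(\phi)$ in polar coordinates. Then $\bg''$ is a continuous scalar multiple of $\bg$, so $\bg$ stays in the span of $\bg(0)$ and $\bg'(0)$. As $m\ge3$, there is a unit vector $\ba$ with $\ba\cdot\uu=0$.

Let $0\le\vp\in C_c^\infty$ equal $1$ near the origin, and let $\delta$ be small. Then $|\uu+\delta\vp\ba|\ge|\uu|$ everywhere. On a ball of radius $c\delta^{1/\kp}$ we have $|\uu+\delta\vp\ba|\ge\delta\ge2|\uu|$. Hence this perturbation lowers $\int F$ by at least $c\delta^{\gamma+l/\kp}$, where $c>0$ depends on $\uu$ but not on $\vp$.

For $l=1$ the exponent is $2-1/\kp<1$, while the Dirichlet energy changes by $O(\delta)$. For $l=2$ the exponent is $2$, while the Dirichlet energy increases by $\delta^2\int|\nabla\vp|^2$, and in the plane $\int|\nabla\vp|^2$ can be made arbitrarily small. Both cases contradict minimality.

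\medskip\noindent{\bf Step 2: $\uu\in\bH$.}
If $l=1$, then $\uu$ vanishes on a half-line, and \eqref{system} fixes its modulus on the other one.

Let $l=2$. Each component of $\Omega$ is a sector. By the case $l=1$, its boundary rays consist of regular points, apart from the origin. By homogeneity, $\theta$ is constant on each such ray. Theorem \ref{existence} shows that $\uu$ agrees with some $\hh\in\bH$ near a point of the ray. By uniqueness for the equation for $\bg$, the component is a half-plane on which $\uu=\hh$. The opposite half-plane cannot be a second component, because the boundary rays are regular.
\end{proof}

\subsection{Singular minimizers}
We calibrate $\uu_*$ with two null Lagrangians. One of them is the one used by Lin \cite{Li} for the harmonic map $x/|x|$.

\begin{proof}[Proof of Theorem \ref{singular}(ii)]
By Fubini's theorem we may assume $n=N$. Let $\ww$ have locally finite energy and agree with $\uu_*$ outside a ball. All integrals are taken over a larger ball.

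\medskip\noindent{\bf Step 1: $m=N$.}
For $N\times N$ matrices $P$ put
\[
S_2(P)=\tfrac12\big((\tr P)^2-\tr(P^2)\big),\qquad\mathfrak q(P)=|P|^2-bS_2(P),\qquad b=\frac{2(1-\kp)}{2\kp+N-2}.
\]
Decompose $P$ into a multiple of $I$, a traceless symmetric part and an antisymmetric part. The form $\mathfrak q$ is diagonal in this decomposition, with coefficients $1-\frac b2(N-1)$, $1+\frac b2$ and $1-\frac b2$. Since $0<b<1/(N-1)$, we have $\mathfrak q\ge0$.

For a unit vector $\theta$ let
\[
P_\theta=\ell\big(I-(1-\kp)\theta\otimes\theta\big),\qquad\ell^2=\frac\kp{\kp+N-1}.
\]
Then $\nabla\uu_*=|\uu_*|^{\gamma/2}P_{\uu_*/|\uu_*|}$ and $\mathfrak q(P_\theta)=\ell^2\kp(\kp+N-1)=\kp^2$. The choice of $b$ means that $(2+b)(1-\kp)=b(\kp+N-1)$. So the gradient of $\mathfrak q$ at $P_\theta$ is
\[
(2+b)P_\theta-b(\tr P_\theta)I=\ell\kp(2+b)\big(I+\tfrac\gamma2\theta\otimes\theta\big).
\]
Expanding the square, we obtain a.e.\ on $\{\ww\ne0\}$
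\[
e(\ww)=\mathfrak q\big(\nabla\ww-|\ww|^{\gamma/2}P_{\ww/|\ww|}\big)+bS_2(\nabla\ww)+\ell\kp(2+b)\rdiv\big(|\ww|^{\gamma/2}\ww\big).
\]
The map $|\ww|^{\gamma/2}\ww$, extended by zero, is in $W^{1,1}$: approximate it by $\max(|\ww|,\delta)^{\gamma/2}\ww$, whose gradient is bounded by $Ce(\ww)$. On $\{\ww=0\}$, the left side and the last two terms vanish a.e. The integrals of these two terms are the same for $\ww$ and $\uu_*$. The first term is nonnegative and vanishes for $\uu_*$. Hence $J(\ww)\ge J(\uu_*)$.

\medskip\noindent{\bf Step 2: $N=3<m$.}
We have $\Delta\uu_*=-\mu\uu_*/|x|^2$ with $\mu=(1-\kp)(\kp+2)$. Let $Z=\{\ww=0\}$. Convexity of $t\mapsto t^{\gamma/2}$ on $(0,\infty)$ gives
\[
F(\ww)-F(\uu_*)\ge-\frac\mu{|x|^2}\big(|\ww|^2-|\uu_*|^2\big)-\kp^{-1}F(\uu_*)\chi_Z .
\]
With $\vp=\ww-\uu_*$, Hardy's inequality then yields
\[
J(\ww)-J(\uu_*)\ge(1-4\mu)\int|\nabla\vp|^2-\kp^{-1}\int_ZF(\uu_*).
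\]
Let $\rdiv$ act on the first three components. A computation gives $\kp^{-1}F(\uu_*)=(\rdiv\uu_*)^2/(\kp+2)$. Moreover $\rdiv\vp=-\rdiv\uu_*$ a.e.\ on $Z$, and $\int(\rdiv\vp)^2\le\int|\nabla\vp|^2$. Therefore
\[
J(\ww)-J(\uu_*)\ge\Big(1-4\mu-\frac1{\kp+2}\Big)\int|\nabla\vp|^2,
\]
and the coefficient is positive for $\frac{19}{20}\le\kp<1$.

In all cases, the free boundary of $\uu_*$ in $\bR^n$ is the $(n-N)$-dimensional subspace $\{\bar x=0\}$. None of its points is regular, since every blow-up there equals $\uu_*$.
\end{proof}

\end{document}
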